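\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{caveat}[theorem]{Caveat}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cZ{\mathcal{Z}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Image}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\begin{center}
{\Large Hermitian zeros of noncommutative polynomials\\
and the unitary signatures of boundary links}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
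\end{center}
\vspace*{2ex}

\begin{abstract}
We prove a real Nullstellensatz for the determinantal zeros of an arbitrary matrix over a free $*$-algebra. Helton, Klep and Vol\v{c}i\v{c} treated analytic atoms and hermitian atoms of non-constant signature. We also show that a single linear matrix inequality characterizes the atoms for which their conclusion holds.

The method is the one by which Sheiham analyzed Blanchfield--Duval forms: linearize, pass to simple factors, and apply Schur's Lemma. Applied to Seifert matrices, it determines exactly which boundary link cobordism classes are detected by unitary $\rho$-invariants. Friedl conjectured that every class of infinite order is detected. We show that this is false for links of two or more components, and that it becomes true for signatures twisted by indefinite unitary representations.
\end{abstract}

\section{Introduction}
This paper concerns the tuples of hermitian matrices at which a matrix of noncommutative polynomials becomes singular. We settle two problems about these sets, one from real algebraic geometry and one from link theory.

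\subsection{Background}
Let $\Lambda=\C\langle x_1,\dots,x_\mu\rangle$ be the free algebra, with the conjugate-linear involution $x_i^*=x_i$. (The algebra on $g$ variables and their adjoints is the case $\mu=2g$.) A matrix $f\in\Lambda^{c\times d}$ can be evaluated at a tuple $X=(X_1,\dots,X_\mu)$ of $n\times n$ matrices, giving $f(X):\C^d\otimes\C^n\to\C^c\otimes\C^n$. We study
\[
\cZ(f)=\{X \mid \text{$X$ is a hermitian tuple, of any size, and } \Ker f(X)\neq0\}.
\]
The following terms apply to square matrices over $\Lambda$.
\begin{itemize}
\item $h$ is {\it full} if $\det h(X)\neq0$ for some tuple $X$.
\item $g$ is a {\it factor} of $h$ if $h=agb$ with $a,b$ square. An {\it atom} is a full non-invertible matrix which is not a product of two non-invertible square matrices.
\item $f$ and $g$ are {\it stably associated} if $f\oplus I=a(g\oplus I')b$, where $I,I'$ are identity matrices and $a,b$ are invertible over $\Lambda$.
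\item A matrix $f=f^*$ is {\it unsignatured} if there are hermitian tuples $X,X'$ of the same size such that $f(X)$ and $f(X')$ are invertible and have different signatures.
\end{itemize}

The first problem is to find an algebraic criterion for $\cZ(f)\subseteq\cZ(h)$. If all complex tuples are allowed, the corresponding problem was solved by Helton, Klep and Vol\v{c}i\v{c}~\cite{HKV}. For hermitian tuples they solved it when $f$ is an analytic atom (one involving no adjoint variables) or an unsignatured atom. In those cases, for full $h$, the inclusion holds if and only if $f$ or $f^*$ is stably associated to a factor of $h$. They point out that this statement is false in general, even if $f=f^*$. We know of no earlier criterion for general $f$.

The second problem concerns the cobordism group $C_{2q-1}(F_\mu)$ of $F_\mu$-links. An $F_\mu$-link is a $\mu$-component boundary link in $S^{2q+1}$, together with a homomorphism from its group to the free group $F_\mu$ which takes meridians to the generators $z_1,\dots,z_\mu$. We assume $q\geq2$. Two kinds of signature are defined on this group.
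\begin{itemize}
\item Sheiham~\cite{She03} defined a homomorphism $\sigma_M:C_{2q-1}(F_\mu)\to\Z$ for each simple self-dual complex Seifert module $M$. He proved that a class has finite order if and only if every $\sigma_M$ vanishes on it.
\item Levine~\cite{Lev94,Lev07} studied the Atiyah--Patodi--Singer invariant $\rho(\alpha)$ of the manifold obtained by surgery on the link, as a function of $\alpha\in\Hom(F_\mu,U(k))$.
\end{itemize}
For knots the two kinds have the same kernel~\cite{Lev69,Mat77}. Friedl computed $\rho$ from a Seifert matrix and made the following conjecture~\cite[Conjecture 4.6]{Fri}: {\it if for every $k$ the function $\rho$ vanishes on a dense subset of $\Hom(F_\mu,U(k))$, then the link has finite order.} He also asked for a computable bound on the dimensions $k$ which need to be examined.

\subsection{Overview}
Our first result solves the first problem for all $f$. Write $\Lambda^{1\times d}$ for the left module of rows.

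\begin{definition}
Let $R\subseteq\Lambda^{1\times d}$ be a submodule and let $h$ be a full matrix.
\begin{enumerate}
\item $R$ is {\it real} if every identity
$\sum_jp_j^*p_j=\sum_l(q_l^*r_l+r_l^*q_l)$
with $p_j,q_l\in\Lambda^{1\times d}$ and $r_l\in R$ forces all the $p_j$ to lie in $R$.
\item $R$ is {\it $h$-saturated} if, whenever $g$ is a factor of $h$ or of $h^*$ and the rows of a product $gP$ lie in $R$, the rows of $P$ lie in $R$.
\end{enumerate}
Let $\Rad_h(f)$ be the smallest real $h$-saturated submodule containing the rows of $f$.
\end{definition}

Membership of $\Rad_h(f)$ is always witnessed by finitely many applications of these two rules.

\begin{theorem}[Real Nullstellensatz]\label{null}
Let $f\in\Lambda^{c\times d}$ and let $h$ be full. A row $p$ lies in $\Rad_h(f)$ if and only if $p(X)v=0$ for every hermitian tuple $X$ and vector $v$ such that $f(X)v=0$ and $\det h(X)\neq0$. In particular
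\[
\cZ(f)\subseteq\cZ(h)\quad\Longleftrightarrow\quad\Rad_h(f)=\Lambda^{1\times d}.
\]
\end{theorem}

Every atom is stably associated to an essentially unique ``simple'' linear pencil $L=A_0+A_1x_1+\cdots+A_\mu x_\mu$ (Proposition~\ref{cohn}). We call the atom, and the pencil, {\it visible} if the equation
\begin{equation}\label{gram}
A_0G_0+A_1G_1+\cdots+A_\mu G_\mu=0
\end{equation}
has a solution in hermitian matrices $G_i$ with $G_0$ positive definite.

\begin{theorem}\label{signchange}
For an atom $f$ the following are equivalent:
\begin{enumerate}
\item $f$ is visible.
\item Whenever $h$ is full and $\cZ(f)\subseteq\cZ(h)$, either $f$ or $f^*$ is stably associated to a factor of $h$.
\end{enumerate}
If $f=f^*$ they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item $f$ is unsignatured.
\end{enumerate}
\end{theorem}

This is a free analogue of the sign-changing criterion for an irreducible real polynomial~\cite[Theorem 4.5.1]{BCR}.

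We turn to the second problem. A simple self-dual Seifert module $M$, with endomorphism $s$ and coordinate projections $\pi_1,\dots,\pi_\mu$, determines a simple hermitian pencil. This pencil is visible if and only if there is a positive definite matrix $G$ with
\begin{equation}\label{seifertgram}
\pi_i(sG+Gs^*-G)\pi_i=0\qquad(i=1,\dots,\mu).
\end{equation}
We then say that $M$ is visible.

\begin{theorem}\label{kernel}
For an $F_\mu$-link with an $r\times r$ Seifert matrix, $r\geq1$, the following are equivalent:
\begin{enumerate}
\item For every $k$, the function $\rho$ vanishes on a dense subset of $\Hom(F_\mu,U(k))$.
\item The same holds for a single $k\geq\mu^2r^3$.
\item $\sigma_M=0$ for every visible $M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{counter}
Let $\mu\geq2$ and $q\geq2$. The group $C_{2q-1}(F_\mu)$ has a free abelian subgroup of infinite rank such that every link representing one of its elements satisfies condition~1 of Theorem~\ref{kernel}. Thus Friedl's conjecture is false.
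\end{theorem}

The conjecture can be repaired by allowing representations which preserve an indefinite hermitian form. The twisted Seifert form $\Omega(S,\alpha)$ in the next statement is defined in~(\ref{omega}).

\begin{theorem}\label{indefinite}
An $F_\mu$-link with Seifert matrix $S$ has finite order in $C_{2q-1}(F_\mu)$ if and only if $\Omega(S,\alpha)$ has signature zero for every representation $\alpha:F_\mu\to U(k,l)$, with $k,l\geq0$, at which it is non-singular.
\end{theorem}

The strategy is taken from Sheiham's paper~\cite{She06}. There an infinite-dimensional module with a square presentation is replaced by finite-dimensional linear data. The data are broken into simple pieces, and each piece is studied through its endomorphisms. We follow this plan and add a step which converts the linear data back into matrix representations.
\begin{enumerate}
\item {\it Linearization and devissage.} A full matrix is replaced by a list of simple pencils.
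\item {\it Simple pencils.} Schur's Lemma controls the maps between simple pencils. Burnside's Theorem shows that the inverse of a simple pencil has arbitrary compressions.
\item {\it Generic extensions.} If partially defined hermitian operators are extended generically, then a simple pencil acquires only the nullity which was forced from the start (Theorem~\ref{extension}).
\end{enumerate}

Several ingredients are due to others. Step~1 is Cohn's theory~\cite{Coh}. The irreducibility claim inside Lemma~\ref{density} is a version of~\cite[Proposition 2.7]{HKV}. The closest precedent for Step~3 is Vol\v{c}i\v{c}'s extension theorem for invertible evaluations of pencils~\cite{Vol}; here we need the exact nullity, a bound on the size, and indefinite forms. The case $h=1$ of Theorem~\ref{null} is the real Nullstellensatz of Cimpri\v{c}, Helton, McCullough and Nelson~\cite{CHMN,Nel}, and we borrow their use of a separation argument on a truncated module. The inequality in Section~\ref{section:examples} is of the Lyapunov type familiar in robust control.

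Section~\ref{section:pencils} carries out the three steps. Section~\ref{section:zeros} proves Theorems~\ref{null} and~\ref{signchange}. Section~\ref{section:links} proves Theorems~\ref{kernel}, \ref{counter} and~\ref{indefinite}.

\section{Linear pencils}\label{section:pencils}
\subsection{Step 1: Linearization and devissage}
A {\it pencil} of size $r$ is a matrix $L=A_0+\sum_{i=1}^\mu A_ix_i$ with $A_i\in M_r(\C)$. Thus $L(X)=A_0\otimes1+\sum_iA_i\otimes X_i$. For a subspace $K\subseteq\C^r$ write
\[
LK=A_0K+A_1K+\cdots+A_\mu K.
\]
Pencils $L$ and $L'$ are {\it isomorphic} if $L'a=bL$ for some invertible constant matrices $a,b$.

\begin{definition}
A pencil $L$ is {\it simple} if it is not constant and $\dim LK>\dim K$ for every subspace $K$ other than $0$ and $\C^r$.
\end{definition}

\begin{proposition}[Cohn]\label{cohn}
\begin{enumerate}
\item A square matrix is full if and only if it is invertible over the free skew field.
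\item A full non-invertible matrix is a product of atoms, which are unique up to order and stable association. Stable association preserves atoms.
\item Every simple pencil is an atom. Every atom is stably associated to a simple pencil, which is unique up to isomorphism.
\end{enumerate}
\end{proposition}
\begin{proof}
See~\cite[Proposition 3.2.9, Theorems 5.8.3 and 5.8.8, Corollary 7.5.14]{Coh}. These facts are collected in~\cite[\S\S1--2]{HKV}, where simple pencils are called epic and indecomposable. For the last assertion see also~\cite[Theorem 2.11]{HKV}.
\end{proof}

We use two immediate properties of stably associated matrices $f$ and $g$. They have isomorphic kernels when they act on columns with entries in any $\Lambda$-module. Also, in each size, $\det f(X)$ and $\det g(X)$ differ by a non-zero constant factor.

\subsection{Step 2: Simple pencils}
\begin{lemma}\label{schur}
Let $L$ and $L'$ be simple pencils, of sizes $r$ and $r'$.
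\begin{enumerate}
\item $L^*$ is simple, $\bigcap_{i\geq1}\Ker A_i=0$ and $\sum_{i\geq1}\Image A_i=\C^r$.
\item The space of $a\in\C^{r'\times r}$ such that $L'a=bL$ for some $b\in\C^{r'\times r}$ has dimension $1$ if $L\cong L'$, and is zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Suppose $0\neq K\neq\C^r$ and $L^*K\subseteq K'$ with $\dim K'=\dim K$. Then $L(K'^\perp)\subseteq K^\perp$, contrary to simplicity. So $L^*$ is simple. A line $K$ killed by $A_1,\dots,A_\mu$ has $\dim LK\leq1$. This would force $r=1$ and $L$ constant, so there is no such line. The last assertion is the second one applied to $L^*$.

2. Suppose $a\neq0$. We have $L(\Ker a)\subseteq\Ker b$ and $L'(\Image a)\subseteq\Image b$. Hence $\dim\Ker b\geq\dim\Ker a$ and $\Rank b\geq\Rank a$, so both are equalities. By simplicity $\Ker a=0$ and $\Image a=\C^{r'}$. Thus $a$ and $b$ are invertible. A complex vector space of matrices whose non-zero elements are all invertible has dimension at most~$1$.
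\end{proof}

\begin{lemma}\label{density}
Let $L$ be a simple pencil of size $r$ and let $Y^0$ be a tuple of size $n$ with $L(Y^0)$ invertible. Let $p\geq0$ and let $m\geq pr^2n^3$ be a multiple of $n$. There is a tuple $Y$ of size $m$, with $L(Y)$ invertible, such that every endomorphism of $\C^r\otimes\C^p$ has the form
\[
(1\otimes u)L(Y)^{-1}(1\otimes v),\qquad v:\C^p\to\C^m,\quad u:\C^m\to\C^p.
\]
\end{lemma}
\begin{proof}
Let $E_{ab}\in M_n(\C)$ be the matrix units. For $\gamma=(i,a,b)$ with $i\geq1$ put
\[
B_\gamma=-L(Y^0)^{-1}(A_i\otimes E_{ab}).
\]
We claim that the $B_\gamma$ act irreducibly on $\C^r\otimes\C^n=(\C^r)^n$. Let $K\neq0$ be invariant and put $K'=L(Y^0)K$. Then $K'$ contains each $(A_i\otimes E_{ab})K$ with $i\geq1$. It therefore contains $(A_i\otimes1)K$ for all $i\geq0$.

Let $K_b\subseteq\C^r$ consist of the $b$th components of those elements of $K$ whose earlier components vanish, and define $K'_b$ likewise. Then $LK_b\subseteq K'_b$, while
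\[
\textstyle\sum_b\dim K_b=\dim K=\dim K'=\sum_b\dim K'_b.
\]
By simplicity every $K_b$ is $0$ or $\C^r$, so $K_b=\C^r$ for some $b$. For this $b$ we have $(A_i\otimes E_{ab})K=\Image A_i\otimes e_a$. By Lemma~\ref{schur} these spaces span $\C^r\otimes\C^n$. So $K'$, and hence $K$, is the whole space. This proves the claim.

By Burnside's Theorem the products $B_w$, where $w$ runs over the words in the letters $\gamma$, span $M_r(\C)\otimes M_n(\C)$. Choose a maximal set $\cW$ of words which contains the empty word $\emptyset$, is closed under deletion of the first letter, and has $\{B_w\}_{w\in\cW}$ linearly independent. The span of these matrices is closed under left multiplication by each $B_\gamma$. So they form a basis, and $|\cW|=r^2n^2$.

Define $N_\gamma$ on $\C^{\cW}$ by $N_\gamma e_w=e_{\gamma w}$ if $\gamma w\in\cW$, and $N_\gamma e_w=0$ otherwise. Put
\[
Y^1_i=Y_i^0\otimes1+\sum_{a,b}E_{ab}\otimes N_{(i,a,b)}.
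\]
This tuple has size $r^2n^3$, and $L(Y^1)=(L(Y^0)\otimes1)(1-\sum_\gamma B_\gamma\otimes N_\gamma)$. Long products of the $N_\gamma$ vanish, so $L(Y^1)$ is invertible. For $w\in\cW$ the $(w,\emptyset)$ block of its inverse is $B_wL(Y^0)^{-1}$, and these blocks span $M_r(\C)\otimes M_n(\C)$. Taking $v=e_1\otimes e_\emptyset$ and $u=e_1^*\otimes\lambda$, with $\lambda$ an arbitrary functional on $\C^\cW$, we obtain every element of $M_r(\C)$.

For general $p$, let $Y$ be the direct sum of $p$ copies of $Y^1$ and enough copies of $Y^0$. Let $v$ send the $j$th basis vector to $e_1\otimes e_\emptyset$ in the $j$th copy of $Y^1$. The restriction of the $l$th coordinate of $u$ to that copy can then be chosen to give any prescribed $(l,j)$ block.
\end{proof}

\subsection{Step 3: Generic extensions}
Hermitian forms are linear in the first variable. They are not assumed to be definite unless we say so.

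\begin{definition}
A {\it partial action} consists of a finite-dimensional space $W$ with a non-singular hermitian form, a subspace $D$, and linear maps $t_1,\dots,t_\mu:D\to W$ such that
\[
\langle t_iy,y'\rangle=\langle y,t_iy'\rangle\qquad(y,y'\in D).
\]
An {\it $m$-extension} is a tuple $X$ of self-adjoint operators on the orthogonal sum $W\oplus\C^m$ such that $X_i|_D=t_i$. Here $\C^m$ has its usual inner product.
\end{definition}

The pairing $\langle t_iy,w\rangle$ on $D\times W$ extends to a hermitian form on $W$. So $t_i$ extends to a self-adjoint operator $X^0_i$ on $W$, and the $m$-extensions form a non-empty real affine space. For a pencil $L$ of size $r$ put
\[
\mathcal K(L)=\Bigl\{\phi\in\C^r\otimes D\ \Bigm|\ (A_0\otimes1)\phi+\sum_i(A_i\otimes t_i)\phi=0\Bigr\}.
\]

\begin{theorem}\label{extension}
Let $L$ be a simple pencil of size $r$ which is invertible at some tuple of size $n$. Let $m$ be a multiple of $n$ with $m\geq\mu r^2n^3\dim(W/D)$. For all $X$ in a dense open set of $m$-extensions,
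\begin{equation}\label{nullity}
\dim\Ker L(X)=\max\{\dim\mathcal K(L),\ \dim\mathcal K(L^*)\}.
\end{equation}
\end{theorem}
\begin{proof}
Every extension has $\mathcal K(L)\subseteq\Ker L(X)$ and $\mathcal K(L^*)\subseteq\Ker L(X)^*$. This gives the inequality $\geq$.

The complexification of the space of $m$-extensions consists of all tuples $X$, self-adjoint or not, with $X_i|_D=X_i^*|_D=t_i$. It suffices to find one such tuple satisfying $\leq$ in~(\ref{nullity}). Indeed, a minor of $L(X)$ which is non-zero at that tuple is non-zero on a dense open set of real points.

Put $p=\mu\dim(W/D)=\mu\dim D^\perp$ and take $Y$ from Lemma~\ref{density}. Given linear maps $v:(W/D)^\mu\to\C^m$ and $u:\C^m\to(D^\perp)^\mu$, regard their components as maps $v_i:W\to\C^m$ and $u_i:\C^m\to W$. The tuple
\[
X_i=\begin{pmatrix}X^0_i&u_i\\v_i&Y_i\end{pmatrix}
\]
lies in the complexification, and
\[
L(X)=\begin{pmatrix}L(X^0)&b(1\otimes u)\\(1\otimes v)c&L(Y)\end{pmatrix},
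\]
where
\[
b(\psi_1,\dots,\psi_\mu)=\sum_i(A_i\otimes1)\psi_i,\qquad
c(\phi)=\bigl((A_i\otimes1)\phi\bmod\C^r\otimes D\bigr)_{i=1}^\mu.
\]
By Lemma~\ref{schur}, $\Image b=\C^r\otimes D^\perp$ and $\Ker c=\C^r\otimes D$. The nullity of $L(X)$ equals that of the Schur complement
\[
\Delta=L(X^0)-\Theta,\qquad\Theta=b\,(1\otimes u)L(Y)^{-1}(1\otimes v)\,c.
\]
By Lemma~\ref{density}, $\Theta$ can be any operator which vanishes on $\C^r\otimes D$ and has image in $\C^r\otimes D^\perp$. Choose it so that $\Delta$ has maximal rank.

Suppose there exist both $\phi\in\Ker\Delta$ outside $\C^r\otimes D$ and $\psi\in\C^r\otimes D^\perp$ outside $\Image\Delta$. Choose a functional $\lambda$ which vanishes on $\C^r\otimes D$ and has $\lambda(\phi)=1$. The operator $\Delta+\psi\lambda$ is again of the permitted form. Its image contains $\psi$, and therefore also $\Image\Delta$. This contradicts maximality.

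So one of two cases holds. If $\Ker\Delta\subseteq\C^r\otimes D$, then $\Ker\Delta=\mathcal K(L)$. If $\Image\Delta\supseteq\C^r\otimes D^\perp$, then $\Ker\Delta^*\subseteq\C^r\otimes D$. Since $\Theta^*$ vanishes on this subspace, $\Ker\Delta^*=\mathcal K(L^*)$. In either case the required inequality follows.
\end{proof}

\section{Hermitian zeros}\label{section:zeros}
\subsection{Proof of Theorem~\ref{null}}
Put $R=\Rad_h(f)$. Suppose $X$ is hermitian, $f(X)v=0$ and $\det h(X)\neq0$. The rows $p$ with $p(X)v=0$ form a submodule which contains the rows of $f$. It is real, because the identity in the definition gives $\sum_j\|p_j(X)v\|^2=0$. It is $h$-saturated, because every factor of $h$ or $h^*$ is invertible at $X$. Hence it contains $R$.

Conversely, suppose $p\notin R$. Choose $\delta\geq1$ which bounds the degrees of $f$ and $p$, and put $Q=\Lambda^{1\times d}/R$. Let $W$ and $D$ be the images in $Q$ of the rows of degree at most $\delta$ and at most $\delta-1$ respectively. Let $t_i:D\to W$ be multiplication by $x_i$.

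\begin{lemma}\label{innerproduct}
There is a positive definite form on $W$ for which these data are a partial action.
\end{lemma}
\begin{proof}
Give $\overline W\otimes W$ the involution $\overline w\otimes w'\mapsto\overline{w'}\otimes w$. Let $\mathcal S$ be the span of the tensors
\[
\overline{x_iy}\otimes y'-\overline y\otimes x_iy'\qquad(y,y'\in D).
\]
It is closed under the involution.

Suppose $\sum_j\overline{w_j}\otimes w_j\in\mathcal S$. Lift all the vectors involved to rows, with $w_j$ lifting to $p_j$, and apply the map $\overline a\otimes b\mapsto a^*b$. The lifted generators of $\mathcal S$ go to zero. So $\sum_jp_j^*p_j$ is a sum of terms $q^*r$ and $r^*q$ with $r\in R$. Averaging this identity with its adjoint and using the fact that $R$ is real, we find that every $w_j$ is zero.

Thus the hermitian part of $\mathcal S$ misses a compact convex base of the cone of positive semidefinite tensors. By separation there is a real functional $\ell$ on the hermitian tensors which vanishes on the hermitian part of $\mathcal S$ and is positive on that base. Extend $\ell$ complex-linearly and put $\langle w,w'\rangle=\ell(\overline{w'}\otimes w)$.
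\end{proof}

Write $h$ as a product of atoms $g_j$, with simple pencils $L_j$. (If $h$ is invertible there are none.) Since $R$ is $h$-saturated, $g_j$ and $g_j^*$ act injectively on columns with entries in $Q$. So do $L_j$ and $L_j^*$. Hence
\[
\mathcal K(L_j)=\mathcal K(L_j^*)=0.
\]
All the $L_j$ are invertible at any tuple at which $h$ is invertible. Theorem~\ref{extension} therefore gives, for suitable $m$, an $m$-extension $X$ at which every $L_j$ is invertible. In an orthonormal basis $X$ is a hermitian tuple, and $\det h(X)\neq0$.

Let $v\in W^d$ be the column formed by the classes of the standard basis rows. By induction on the length of words, $p'(X)v$ is the class of $p'$ in $W$ for every row $p'$ of degree at most $\delta$. Thus $f(X)v=0$ and $p(X)v\neq0$. This proves the first assertion. The second follows by applying the first to the standard basis rows.\hfill\qed

\begin{example}
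Let $f=x_1^2+x_2^2$ and $h=x_1x_2-x_2x_1$. The first rule puts $x_1$ and $x_2$, and hence $h$, in $\Rad_h(f)$. The second rule then gives $1\in\Rad_h(f)$.
\end{example}

\begin{caveat}
The devissage of $h$ cannot be omitted from the statement. Let $\mu=2$, $f=x_1$ and $h=h^*=x_2x_1x_2$, so that $\cZ(f)\subseteq\cZ(h)$. The element $h$ acts injectively on $\Lambda/\Lambda x_1\cong\C\oplus\Lambda x_2$. Moreover $\Lambda x_1$ is real. For if $p_j\in\C\oplus\Lambda x_2$ are not all zero, then the leading part of $\sum p_j^*p_j$ is a non-zero combination of words which neither begin nor end with $x_1$. So cancelling only $h$ and $h^*$ would never produce $1$.
\end{caveat}

\subsection{Isolating one simple pencil}
The next proposition constructs a point at which one simple pencil becomes singular while finitely many others do not. It is used both for Theorem~\ref{signchange} and for links.

\begin{proposition}\label{crossing}
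Let $L,L_1,\dots,L_e$ be simple pencils of sizes at most $r$, all invertible at some tuple of size $n$. Assume that no $L_j$ is isomorphic to $L$ or to $L^*$, and that equation~(\ref{gram}) for $L$ has a hermitian solution with $G_0$ invertible.

Then there is a non-singular hermitian space $W$ of dimension at most $\mu r$, positive definite if $G_0$ is, with the following property. For every multiple $m$ of $n$ with $m\geq\mu(\mu-1)r^3n^3$ there are self-adjoint tuples $X,\Xi$ on $W\oplus\C^m$ such that
\begin{enumerate}
\item every $L_j(X)$ is invertible, and
\item $t\mapsto\det L(X+t\Xi)$ has a simple zero at $t=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L$ have size $d$. Let $W$ be the space of rows in $\Lambda^{1\times d}$ of degree at most $1$, modulo the linear span of the rows of $L$. By Lemma~\ref{schur} no non-trivial combination of the rows of $L$ is constant. So $\dim W=\mu d$, and the constant rows form a subspace $D\subseteq W$ with basis $e_1,\dots,e_d$. Let $t_i$ be multiplication by $x_i$.

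Write $x_0=1$ and define a pairing on $W\times D$ by
\[
\langle x_ie_a,e_b\rangle=(G_i)_{ab}\qquad(0\leq i\leq\mu).
\]
It is well defined by~(\ref{gram}), and its restriction to $D\times D$ is hermitian and non-singular. Hence $W=D\oplus D'$ where $D'=\{w\mid\langle w,D\rangle=0\}$. Complete the pairing to a hermitian form on $W$ by choosing any positive definite form on $D'$. Since the $G_i$ are hermitian, we have a partial action.

For a simple pencil $L'$, an element of $\mathcal K(L')$ is precisely a constant matrix $a$ such that $L'a=bL$ for some constant $b$. By Lemma~\ref{schur},
\[
\mathcal K(L_j)=\mathcal K(L_j^*)=0,\qquad\dim\mathcal K(L^*)\leq1,\qquad\mathcal K(L)=\C\phi,
\]
where $\phi$ has components $e_1,\dots,e_d$. Since $\dim(W/D)\leq(\mu-1)r$, Theorem~\ref{extension} gives an $m$-extension $X$ with every $L_j(X)$ invertible and $\Ker L(X)=\C\phi$.

Let $\lambda\neq0$ be a functional vanishing on $\Image L(X)$. As $L(X)$ has nullity one, the derivative of $\det L$ at $X$ in a direction $\Xi$ is a fixed non-zero multiple of
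\[
\lambda\Bigl(\sum_i(A_i\otimes\Xi_i)\phi\Bigr).
\]
The components of $\phi$ are linearly independent and $\sum_{i\geq1}\Image A_i=\C^d$. So the argument of $\lambda$ takes every value as $\Xi$ runs over all tuples of operators. The derivative is therefore a non-zero complex-linear function of $\Xi$, and it is non-zero on some self-adjoint tuple.
\end{proof}

\subsection{Proof of Theorem~\ref{signchange}}
Let $L$ be the simple pencil of $f$ and let $r$ be its size.

\medskip\noindent{\bf 1 implies 2.}
Suppose neither $f$ nor $f^*$ is stably associated to a factor of $h$. Let $L_1,\dots,L_e$ be the pencils of the atomic factors of $h$. If $f$ is invertible somewhere in size $n'$ and $h$ somewhere in size $n''$, then both are invertible at a generic tuple of size $n'n''$. Proposition~\ref{crossing} now gives a hermitian tuple in $\cZ(f)$ but not in $\cZ(h)$.

\medskip\noindent{\bf 1 implies 3.}
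By Proposition~\ref{crossing} there is a path $f(X+t\Xi)$ of hermitian matrices whose determinant has a simple zero. Exactly one eigenvalue changes sign there, so the signature jumps by $\pm2$.

\medskip
For the remaining implications assume that $L$ is not visible. Let $X$ be hermitian and let $\phi=(\phi_1,\dots,\phi_r)\in\Ker L(X)$. Then the matrices
\begin{equation}\label{moments}
(G_0)_{ab}=\langle\phi_a,\phi_b\rangle,\qquad(G_i)_{ab}=\langle X_i\phi_a,\phi_b\rangle
\end{equation}
solve~(\ref{gram}). The positive semidefinite matrices $G_0$ which occur in solutions of~(\ref{gram}) form a convex cone with no definite element. The kernel of an element of maximal rank lies in the kernel of every element of the cone. After replacing $L$ by an isomorphic pencil we may therefore assume that
\begin{equation}\label{lastzero}
\phi_r=0\quad\text{for every hermitian $X$ and every $\phi\in\Ker L(X)$.}
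\end{equation}

\noindent{\bf 2 fails.}
If $r=1$ then $\cZ(f)$ is empty and we take $h=1$. Otherwise the first $r-1$ columns of $L$ have rank $r-1$ over the free skew field. They therefore contain a full $(r-1)\times(r-1)$ submatrix $h$, and $\cZ(f)\subseteq\cZ(h)$ by~(\ref{lastzero}).

A full pencil $h$ has $\dim hK\geq\dim K$ for all $K$. By induction it is isomorphic to a block triangular pencil whose diagonal blocks are simple or invertible constants. By the uniqueness in Proposition~\ref{cohn}, every atomic factor of $h$ has a simple pencil of size less than $r$. The pencils $L$ and $L^*$ have size $r$, so neither $f$ nor $f^*$ is stably associated to a factor of $h$.

\medskip\noindent{\bf 3 fails.}
Regard $\phi\in\C^r\otimes\C^n$ as an $r\times n$ matrix. The equation $L(X)\phi=0$ reads
\begin{equation}\label{matrixeq}
A_0\phi+\sum_iA_i\phi X_i^t=0.
\end{equation}
Let $\Sigma_n\subseteq M_n(\C)^\mu$ be the set of complex tuples for which~(\ref{matrixeq}) has a solution $\phi$ of rank $a$, for some $0<a<r$. By~(\ref{lastzero}) it contains all tuples of size $n$ in $\cZ(f)$.

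The matrices $\phi$ of rank $a$ form a variety of dimension at most $an+r^2$. Fix one, with column space $K$. The image of the linear map $X\mapsto\sum_iA_i\phi X_i^t$ consists of all matrices with columns in $K^+=\sum_{i\geq1}A_iK$. If~(\ref{matrixeq}) is solvable for $X$ then $A_0K\subseteq K^+$. In that case $K^+=LK$ has dimension at least $a+1$, and the solutions $X$ have codimension at least $(a+1)n$. Consequently
\[
\dim\Sigma_n\leq\mu n^2-n+r^2.
\]

For $n\geq r^2+2$ the hermitian tuples of size $n$ in $\cZ(f)$ therefore form a real algebraic set of codimension at least $2$. Its complement is connected, so the signature of $f(X)$ is constant there. Replacing tuples of smaller size by direct sums of copies of themselves gives the same conclusion in every size.\hfill\qed

\section{Signatures of boundary links}\label{section:links}
\subsection{Seifert forms and pencils}
Let $\epsilon=(-1)^q$. A {\it Seifert matrix} is a square integer matrix $S$, divided into $\mu\times\mu$ blocks $S_{ij}$, such that $S+\epsilon S^t$ is block diagonal and unimodular. By Ko~\cite{Ko} and Mio~\cite{Mio}, taking Seifert matrices identifies $C_{2q-1}(F_\mu)$ with their Witt group if $q\geq3$. If $q=2$ it gives an isomorphism onto a subgroup of index $2^\mu$.

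A complex {\it Seifert module} is a finite-dimensional space $V=V_1\oplus\cdots\oplus V_\mu$, with projections $\pi_i$, together with an endomorphism $s$. We always use bases adapted to the decomposition. Put $T=-\sqrt{-1}\,(2s-1)$. A {\it Seifert form} on $V$ is a non-singular hermitian matrix $J$ such that $JT$ and all the $J\pi_i$ are hermitian. It determines the hermitian pencil
\[
H_V=J(T+\pi_1x_1+\cdots+\pi_\mu x_\mu).
\]
This pencil is invertible at the scalar tuple $(t,\dots,t)$ for large $t$.

Fix $\kappa=\sqrt{-\epsilon}$. An $r\times r$ Seifert matrix gives a Seifert form on $V=\C^r$ by
\[
s=(S+\epsilon S^t)^{-1}S,\qquad J=\sqrt{-1}\,\kappa(S+\epsilon S^t),\qquad JT=\kappa(S-\epsilon S^t).
\]
Apart from the constant factor in $J$, this is the complexification of the form used in~\cite{She03,She06}.

\begin{lemma}\label{dictionary}
Let $M,M'$ be simple Seifert modules carrying Seifert forms.
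\begin{enumerate}
\item $H_M$ is simple, and $H_M\cong H_{M'}$ only if $M\cong M'$.
\item A hermitian matrix $G$ is the term $G_0$ of a hermitian solution of~(\ref{gram}) for $H_M$ if and only if it satisfies~(\ref{seifertgram}).
\item The invertible matrix $G=J^{-1}$ satisfies~(\ref{seifertgram}).
\end{enumerate}
\end{lemma}
\begin{proof}
In 1 and 2 we may replace $H_M$ by $L=T+\sum_i\pi_ix_i$.

1. Since $\sum\pi_i=1$ we have $LK\supseteq K$, with equality only if $K$ is a submodule. If $L'a=bL$, then adding the coefficients of the $x_i$ gives $a=b$. So $a$ is a map of Seifert modules.

2. Equation~(\ref{gram}) says that $\pi_iG_i=-\pi_iTG$ for each $i$. This prescribes the $i$th block row of $G_i$. A hermitian $G_i$ with that row exists if and only if $\pi_iTG\pi_i$ is hermitian. Now use $TG-GT^*=-2\sqrt{-1}\,(sG+Gs^*-G)$.

3. The matrix $TJ^{-1}=J^{-1}(JT)J^{-1}$ is hermitian.
\end{proof}

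\subsection{Twisted signatures}
Let $N$ be a finite-dimensional non-singular hermitian space. Let $\alpha$ be a representation of $F_\mu$ by isometries $U_i=\alpha(z_i)$ of $N$. Following Friedl, define a self-adjoint operator $\Omega(S,\alpha)$ on $\C^r\otimes N$ by the blocks
\begin{equation}\label{omega}
\begin{aligned}
\Omega_{ii}&=\kappa\bigl(S_{ii}\otimes(1-U_i^{-1})-\epsilon S_{ii}^t\otimes(1-U_i)\bigr),\\
\Omega_{ij}&=\kappa\,S_{ij}\otimes(1-U_i)(1-U_j^{-1})\qquad(i\neq j).
\end{aligned}
\end{equation}
By the signature of a self-adjoint operator $\Omega$ we mean that of the form $\langle\Omega\,\cdot\,,\cdot\rangle$.

The $i$th block column of~(\ref{omega}) has the right factor $1-U_i^{-1}$. So if $\Omega(S,\alpha)$ is invertible then $1-U_i$ is invertible whenever $V_i\neq0$. The remaining $U_i$ do not occur in~(\ref{omega}). The Cayley transform
\[
(1-U_i)^{-1}=\tfrac12(1+\sqrt{-1}\,X_i)
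\]
matches the isometries without eigenvalue $1$ with the self-adjoint $X_i$ for which $1+\sqrt{-1}\,X_i$ is invertible. The last condition is open and dense, and is automatic if $N$ is definite. Put $U=\sum_i\pi_i\otimes U_i$. A comparison of blocks gives
\begin{equation}\label{cayley}
\Omega(S,\alpha)=\tfrac12(1-U)\,H_V(X)\,(1-U)^*.
\end{equation}

When $N=\C^k$ is definite and no $U_i$ has eigenvalue $1$, Friedl's formula~\cite[Theorem 4.5]{Fri} reads
\begin{equation}\label{friedl}
\rho(\alpha)=\sign\Omega(S,\alpha)+\sum_{i=1}^\mu c_i\sum_{j=1}^k(1-2\theta_{ij}).
\end{equation}
Here $\exp(2\pi\sqrt{-1}\,\theta_{ij})$, with $0<\theta_{ij}<1$, are the eigenvalues of $U_i$. The constant $c_i$ is, up to sign, the signature of the $i$th diagonal block $J_i$ of $J$.

\begin{lemma}\label{rho}
Fix $k\geq1$. The function $\rho$ vanishes on a dense subset of $\Hom(F_\mu,U(k))$ if and only if $\sign H_V(X)=0$ for every hermitian tuple $X$ of size $k$ with $H_V(X)$ invertible.
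\end{lemma}
\begin{proof}
These tuples correspond to a dense open set $O$ of representations. On $O$ the first term of~(\ref{friedl}) is locally constant and the second is continuous.

If $\rho$ vanishes on a dense set then it vanishes on $O$. Multiplying $U_i$ by $\exp(2\pi\sqrt{-1}\,t)$ for small $t$ changes $\rho$ by $-2kc_it$. So every $c_i$ is zero, and the signature vanishes by~(\ref{cayley}) and~(\ref{friedl}).

Conversely, suppose the signature vanishes. Taking $X_i=\pm t\cdot1$ with $t$ large gives $\sum_i\pm\sign J_i=0$ for all choices of signs. Again every $c_i$ is zero, so $\rho$ vanishes on $O$.
\end{proof}

\subsection{Hermitian devissage}
We recall the definition of the signatures $\sigma_M$. If $V$ has a non-zero submodule $K\subseteq K^\perp$, replace $V$ by $K^\perp/K$ with the induced form. Repeat until there is no such submodule. Every simple submodule is then an orthogonal summand, so what remains is an orthogonal sum of simple modules.

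By Schur's Lemma a Seifert form on a simple module $M$ is unique up to a real factor. Fix one, $J_M$, for each isomorphism class which admits a form. The sum $(M,J_M)\oplus(M,-J_M)$ has an isotropic submodule, so each $M$ occurs with only one sign. The signed multiplicity of $M$ is $\sigma_M$. By~\cite{She03} these integers are homomorphisms on the Witt group of Seifert matrices, and their common kernel is its torsion subgroup.

\begin{lemma}\label{devissage}
Let $X$ be a self-adjoint tuple on $N$ with $H_V(X)$ invertible. Then $H_M(X)$ is invertible whenever $\sigma_M\neq0$, and
\begin{equation}\label{sum}
\sign H_V(X)=\sum_M\sigma_M\,\sign H_M(X).
\end{equation}
\end{lemma}
\begin{proof}
Let $K\subseteq K^\perp$ be a submodule. The invertible operator $T\otimes1+\sum\pi_i\otimes X_i$ preserves $K\otimes N$, and so maps it onto itself. Hence, for the form defined by $H_V(X)$, the subspace $K\otimes N$ is isotropic with orthogonal complement $K^\perp\otimes N$. The induced form on the quotient is non-singular and has the same signature. It is the form defined by $H_{K^\perp/K}(X)$. The lemma follows by induction and additivity.
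\end{proof}

\subsection{Proofs of Theorems~\ref{kernel} and~\ref{indefinite}}
\begin{proof}[Proof of Theorem~\ref{kernel}]
Clearly 1 implies 2.

Assume 3 and let $\sigma_M\neq0$. Then $H_M$ is not visible. By Theorem~\ref{signchange} its signature, in each size, is the same at all hermitian tuples where it is invertible. The signatures at $(t,\dots,t)$ and $(-t,\dots,-t)$ are opposite for large $t$, so this common value is zero. Lemmas~\ref{devissage} and~\ref{rho} now give 1.

Finally suppose $\sigma_M\neq0$ for some visible $M$, and let $k\geq\mu^2r^3$. Apply Proposition~\ref{crossing} with $L=H_M$, taking for the $L_j$ the pencils $H_{M'}$ of the other modules with $\sigma_{M'}\neq0$. Its hypotheses hold with $n=1$, by Lemma~\ref{dictionary}. The space $W$ is positive definite, and
\[
m=k-\dim W\geq\mu^2r^3-\mu r\geq\mu(\mu-1)r^3.
\]
We obtain a path $X+t\Xi$ of hermitian tuples of size $k$. At $t=0$ the signature of $H_M$ jumps by $\pm2$, while the signatures of the $H_{M'}$ do not change.

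So the right-hand side of~(\ref{sum}) is non-zero on a non-empty open set of hermitian tuples of size $k$. This set contains a tuple at which $H_V$ is invertible. By Lemmas~\ref{devissage} and~\ref{rho}, condition 2 fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{indefinite}]
If the link has finite order then every $\sigma_M$ is zero. The signatures vanish by~(\ref{cayley}) and~(\ref{sum}).

If it has infinite order then some $\sigma_M$ is non-zero. By part 3 of Lemma~\ref{dictionary} we can apply Proposition~\ref{crossing} to $H_M$ with $G_0=J_M^{-1}$, whether or not $M$ is visible. As in the preceding proof, the right-hand side of~(\ref{sum}) is non-zero on a non-empty open set of self-adjoint tuples on $N=W\oplus\C^m$. Choose $X$ in this set with $H_V(X)$ and all $1+\sqrt{-1}\,X_i$ invertible. By~(\ref{cayley}), its Cayley transform is a representation at which $\Omega$ is non-singular and has non-zero signature.
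\end{proof}

\begin{example}
If $\mu=1$, a simple module which carries a Seifert form is one-dimensional, with $T$ real. Then $G=1$ satisfies~(\ref{seifertgram}). So every such module is visible, which explains why Friedl's conjecture holds for knots.
\end{example}

\subsection{Proof of Theorem~\ref{counter}}\label{section:examples}
For each integer $a\geq2$ consider
\[
S_a=\left(\begin{array}{cc|cc}
0&a+1&1&1\\
-\epsilon a&0&1&1\\ \hline
-\epsilon&-\epsilon&0&a+1\\
-\epsilon&-\epsilon&-\epsilon a&0
\end{array}\right).
\]
If $\mu>2$ the remaining blocks are empty. The matrix $S_a+\epsilon S_a^t$ is the sum of two blocks $\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$, so $S_a$ is a Seifert matrix. Its Seifert module $M_a=\C^4$ has
\[
s=\left(\begin{array}{cc|cc}
-a&0&\epsilon&\epsilon\\
0&a+1&1&1\\ \hline
-1&-1&-a&0\\
-\epsilon&-\epsilon&0&a+1
\end{array}\right).
\]

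{\it The modules $M_a$ are simple and pairwise non-isomorphic.} A submodule is invariant under $\pi_i$ and $\pi_is\pi_i$. Each diagonal block of $s$ has the distinct eigenvalues $-a$ and $a+1$, so a submodule is spanned by standard basis vectors. Every entry of the off-diagonal blocks is non-zero, so a submodule containing one basis vector contains all four. The eigenvalues of the diagonal blocks determine $a$.

{\it The modules $M_a$ are not visible.} Let $P=\operatorname{diag}(-1,1,-1,1)$ and
\[
E=P(2s-1)+(2s-1)^*P.
\]
The diagonal entries of $E$ equal $4a+2\geq10$. Each row has at most two other non-zero entries, each of absolute value at most $4$. So $E$ is positive definite. If $G$ satisfies~(\ref{seifertgram}) then, since $P$ is block diagonal,
\[
\tr(EG)=2\tr\bigl(P(sG+Gs^*-G)\bigr)=0.
\]
Hence $G$ is not positive definite.

Since $M_a$ is simple, $\sigma_{M_a}(S_a)=\pm1$ and all the other signatures of $S_a$ vanish. The Witt classes $[S_a]$ are therefore linearly independent. On the subgroup which they generate, $\sigma_M$ vanishes for every visible $M$. The classes $2^\mu[S_a]$ lie in $C_{2q-1}(F_\mu)$ for every $q\geq2$; the factor $2^\mu$ is unnecessary when $q\geq3$. By Theorem~\ref{kernel} they generate a subgroup with the required property.\hfill\qed

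\end{document}
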